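# Non-ergodic Bohmian motion without spatial symmetry: comments on a result of P. Ghose

Claude

*Autonomous unpublished manuscript*

**Abstract.** For almost every $N$-body Hamiltonian, in a sense made precise below, Bohmian motion is non-ergodic in every finite superposition of bound states. No spatial symmetry and no constraint on the initial positions is needed. No conflict with quantum theory follows.

## 1. Introduction

Ghose [1], replying to Marchildon [2], argued that the de Broglie–Bohm (dBB) motion of two particles is non-ergodic when the wave function has exchange, reflection and translation symmetries and the initial positions obey $x_1+x_2\approx0$. The sum $x_1+x_2$ is then conserved. Struyve and De Baere [3] objected that the constraint violates quantum equilibrium, and suggested that dropping it could restore ergodicity.

For scattering states the asymptotic velocity already supplies constants of motion, under standard assumptions [4]. I will therefore treat bound states, for which there is a finite invariant measure, and remove both the symmetries and the constraint.

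Take any number of particles with Coulomb or short-range analytic forces, and add an arbitrarily weak, localized random potential. I will prove that, with probability one, **every** finite superposition of bound states has non-ergodic dBB motion. There is an open region with as many constants of motion as coordinates, in which every trajectory is quasi-periodic and is confined for all time. For superpositions close to an eigenstate, this region carries almost all the probability.

The closest earlier results are the following.

- Goldstein [5] proved quasi-periodicity for finite superpositions on the line, by a one-dimensional argument.
- Borondo, Luque, Villanueva and Wisniacki [6] applied reversible KAM theory to a time-periodic three-term state of the isotropic planar oscillator.
- Efthymiopoulos, Contopoulos and collaborators [7–9] found ordered trajectories in oscillator models, near the ground state and far from the nodal lines. They used perturbation series and numerical integration.
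- Kandhadai and Valentini [10] gave numerical evidence of confinement near the oscillator ground state.

The idea of seeking order where one term dominates comes from [7,8]. What is added here is a proof valid for all time, in any dimension, for general Hamiltonians, and with no smallness assumption on the coefficients.

## 2. Non-ergodic properties of bound Bohmian motion

Let me first fix the dynamical system. Put $\hbar=1$ and let $x\in\mathbb R^n$ collect the mass-weighted coordinates of all the particles, so that $H=-\Delta+V$. Consider a normalized solution which, up to a constant phase, has the form

$$\psi(x,t)=e^{-iEt}\Psi(x,\theta_0+\omega t),\qquad \Psi(x,\theta)=\sum_{k=0}^p c_k\phi_k(x)e^{-i\ell_k\cdot\theta}.\tag1$$

Here $\theta\in\mathbb T^m=(\mathbb R/2\pi\mathbb Z)^m$, the $\ell_k\in\mathbb Z^m$ are distinct, and $\phi_k$ is a normalized eigenfunction with energy $E_k=E+\ell_k\cdot\omega$. The guidance equation becomes autonomous on $M=\mathbb R^n\times\mathbb T^m$ (compare [11]):

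$$\dot x=v(x,\theta)=2\,\mathrm{Im}\frac{\nabla\Psi}{\Psi},\qquad\dot\theta=\omega.\tag2$$

For $N$-body Hamiltonians and oscillators this flow exists almost everywhere and preserves $d\mu=|\Psi|^2dx\,d\theta/(2\pi)^m$ [12]. It is *decomposable*, or non-ergodic, if $M$ has an invariant subset with measure strictly between $0$ and $1$.

Call a point $x$ **regular with amplitude $d$** if there are a ball $B$ and a real-analytic map $K:B\times\mathbb T^m\to\mathbb R^n$ with the following properties. Each $K(\cdot,\theta)$ is a diffeomorphism onto an open set that contains $x$ and on which $\Psi(\cdot,\theta)\neq0$, and

$$\omega\cdot\partial_\theta K=v(K,\theta),\qquad |K(y,\theta)-y|\le d/2.\tag3$$

Whatever the value of $\theta_0$, the trajectory starting at such a point is $X(t)=K(y,\theta_0+\omega t)$ for some $y\in B$. It is quasi-periodic and stays within distance $d$ of $x$. The $n$ components of $y=K(\cdot,\theta)^{-1}(x)$ are independent analytic constants of motion, which take the place of Ghose's $x_1+x_2$.

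The regular points form an open set, because $\mathbb T^m$ is compact. Disjoint balls in $B$ sweep out disjoint invariant open subsets of $M$, each of positive measure. **A single regular point therefore makes the system decomposable.**

Define the decay rate of a function $\phi\in L^2$ by

$$\alpha(\phi)=\sup\{a\ge0:\ e^{a|x|}\phi\in L^2\}.$$

I will use the following conditions.

**(a)** The $c_k$ and the $\phi_k$ are real.

**(b)** The vector $\omega$ is Diophantine: for some $\gamma>0$ and $\tau\ge0$, $|\nu\cdot\omega|\ge\gamma|\nu|^{-\tau}$ for all nonzero $\nu\in\mathbb Z^m$, where $|\nu|=\sum|\nu_i|$.

**(c)** The potential is a finite sum $V(x)=\sum_iV_i(\pi_ix)$, where $\pi_i$ is the orthogonal projection onto a subspace $Y_i\subseteq\mathbb R^n$. Each $V_i$ is real. Either it is a multiple of $1/|y|$ and $\dim Y_i=3$, or it is holomorphic and $O((1+|y|)^{-2})$ in a complex strip about $Y_i$.

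**(d)** Among the $\phi_k$ with $c_k\neq0$, one, denoted $\phi_*$, has a strictly smaller decay rate than all the others.

Condition (c) includes atoms, Coulomb systems with the centre of mass removed, and interacting particles in short-range wells. Any *complex* combination of real eigenfunctions with distinct energies can be written so that (a) holds. One takes $m=p$, $\ell_0=0$, $\ell_k$ the $k$th unit vector and $\omega_k=E_k-E_0$, and absorbs the phases of the coefficients in $\theta_0$. Section 3 shows that (a), (b) and (d) hold almost surely.

**Theorem 1.** *Assume (a)–(d), and put $\alpha=\alpha(\phi_*)$. There are constants $h,C,R_0>0$ and an open set $G\subset\mathbb R^n$ such that each $x\in G$ is regular with amplitude $Ce^{-h|x|}$. For every $\theta$ and every $R\ge R_0$,*

$$\int_{|x|>R,\ x\notin G}|\Psi|^2dx\le Ce^{-(2\alpha+h)R},\tag4$$

*while*

$$\limsup_{R\to\infty}\frac1R\log\int_{|x|>R}|\Psi|^2dx=-2\alpha.\tag5$$

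*Hence $G$ is unbounded and the motion is non-ergodic. The Born probability of $G$, conditional on $|x|>R$, tends to one along a sequence $R\to\infty$.*

**Theorem 2.** *Let $V$ be any real potential that is real-analytic on an open set of full measure. Fix $\omega$, the $\ell_k$ and the $\phi_k$, and assume (a) and (b). For each $\eta>0$ there is $\varepsilon>0$ such that, if $\sum_{k\ge1}|c_k|<\varepsilon$, the regular points with amplitude $\eta$ have Born probability greater than $1-\eta$ at all times.*

In Theorem 2, $\phi_0$ need not be the ground state, and confining potentials are allowed.

Both theorems rest on two lemmas. The first is a simple case of reversible KAM theory [13]. I include its proof because it matters here that all the tori survive.

**Lemma 1.** *Assume (b). There are $\varepsilon_0,C_1>0$, depending only on $n,m,\gamma,\tau$, with the following property. Let $F(z,\theta)\in\mathbb C^n$ be holomorphic for $|z|<1$, $\max_i|\mathrm{Im}\,\theta_i|<1$. Let it be periodic and odd in $\theta$, real for real arguments, and bounded by $\varepsilon\le\varepsilon_0$. Then there is a real-analytic $K$ on $\{|y|<1/4\}\times\mathbb T^m$ with*

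$$\omega\cdot\partial_\theta K=F(K,\theta),\qquad |K-y|\le C_1\varepsilon .$$

*Each $K(\cdot,\theta)$ is a diffeomorphism onto a neighbourhood of $0$ contained in the unit ball.*

*Proof:* Put $\rho_j=\frac12+2^{-j-1}$ and $\sigma_j=2^{-j-4}$, so that $\rho_j-\rho_{j+1}=4\sigma_j$. Let $D_j$ be the domain $|z|<\rho_j$, $\max_i|\mathrm{Im}\,\theta_i|<\rho_j$. Start from $F_0=F$, and suppose that $F_j$ is real, odd in $\theta$ and bounded by $\varepsilon_j$ on $D_j$.

Being odd, $F_j$ has zero mean in $\theta$. Hence

$$u_j(z,\theta)=\sum_{\nu\neq0}\frac{\hat F_j(z,\nu)}{i\,\nu\cdot\omega}\,e^{i\nu\cdot\theta}$$

solves $\omega\cdot\partial_\theta u_j=F_j$. It is real, and even in $\theta$. We have $|\hat F_j(z,\nu)|\le\varepsilon_je^{-\rho_j|\nu|}$. So for $|z|<\rho_j$ and $\max_i|\mathrm{Im}\,\theta_i|<\rho_j-\sigma_j$, condition (b) gives

$$|u_j|\le\lambda_j\sigma_j,\qquad \lambda_j:=C_0\sigma_j^{-\tau-m-1}\varepsilon_j,$$

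with $C_0=C_0(m,\gamma,\tau)$.

Suppose $\lambda_j\le1$. The substitution $z=y+u_j(y,\theta)$ maps $D_{j+1}$ into $D_j$. It transforms $\dot z=F_j$ into $\dot y=F_{j+1}$, where

$$F_{j+1}=(1+\partial_yu_j)^{-1}\big[F_j(y+u_j,\theta)-F_j(y,\theta)\big].$$

This field is again real and odd in $\theta$. On $D_{j+1}$, Cauchy's inequality bounds $\|\partial_yu_j\|$ by $\lambda_j/4$, and the square bracket by $\lambda_j\varepsilon_j/3$. We may therefore take $\varepsilon_{j+1}=\lambda_j\varepsilon_j$, which gives

$$\lambda_{j+1}=A\lambda_j^2,\qquad A=2^{\tau+m+1}\ge4.$$

Choose $\varepsilon_0$ so that $\lambda_0\le1/(2A)$. Then $\lambda_j\le2^{-j}\lambda_0$, and the construction continues indefinitely.

Set $K_0=y$ and $K_{j+1}(y,\theta)=K_j(y+u_j(y,\theta),\theta)$. On $D_j$,

$$\omega\cdot\partial_\theta K_j+(\partial_yK_j)F_j=F(K_j,\theta),\qquad \|\partial_yK_j\|\le\prod_i(1+\lambda_i/4)\le2.$$

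It follows that $|K_{j+1}-K_j|\le2\lambda_j\sigma_j$. Thus $K_j$ converges uniformly on $|y|<\frac12$, $\max_i|\mathrm{Im}\,\theta_i|<\frac12$. The limit $K$ is holomorphic and obeys $|K-y|\le\lambda_0/4$, which is a constant multiple of $\varepsilon$. Since $F_j\to0$, it satisfies the required equation.

For $|y|<1/4$, Cauchy's inequality gives $\|\partial_yK-1\|\le\lambda_0\le1/8$. So $K(\cdot,\theta)$ is a diffeomorphism on the real ball $|y|<1/4$. The map $y\mapsto y-K(y,\theta)$ is a contraction of $|y|\le1/8$ into itself, and its fixed point satisfies $K(y,\theta)=0$. Q.E.D.

**Lemma 2.** *Assume (a) and (b). There are $\delta_0,C_2>0$, depending only on $n$, $\omega$ and the $\ell_k$, with the following property. Let $x$ be real and $r\le1$. Suppose that the $\phi_k$ are holomorphic on the complex ball $|z-x|<r$, and that for some index $*$ we have throughout this ball*

$$c_*\phi_*\neq0,\qquad\sum_{k\neq*}|c_k\phi_k|\le\delta\,|c_*\phi_*|,\qquad\delta\le\delta_0r^2.$$

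*Then $x$ is regular with amplitude $C_2\delta/r$.*

*Proof:* Write $\Psi=c_*\phi_*e^{-i\ell_*\cdot\theta}(1+g)$, and let $L=\max|\ell_k-\ell_l|$. For $\max_i|\mathrm{Im}\,\theta_i|<1$ we have $|g|\le e^L\delta$, which is at most $1/2$ if $\delta_0$ is small.

By (a), $\overline{g(z,\theta)}=g(z,-\theta)$ for real arguments. The real factor $c_*\phi_*$ contributes nothing to the velocity, so

$$v(z,\theta)=-i\nabla\big[\log(1+g(z,\theta))-\log(1+g(z,-\theta))\big].$$

This formula extends $v$ holomorphically and shows that it is odd in $\theta$. The bracket is at most $4e^L\delta$ in modulus, so $|v|\le8e^L\delta/r$ for $|z-x|<r/2$.

The rescaled field $F(\zeta,\theta)=(2/r)\,v(x+r\zeta/2,\theta)$ is therefore bounded by $16e^L\delta/r^2$. For small $\delta_0$, Lemma 1 applies. Undoing the scaling gives (3) with $d=16e^LC_1\delta/r$. Q.E.D.

I also need three standard facts about eigenfunctions.

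**(i)** Under (c), a nonzero eigenfunction $\phi$ with energy $E$ satisfies

$$\alpha(\phi)<\infty,\qquad E+\alpha(\phi)^2\in\mathcal T.\tag6$$

Here $\mathcal T$ is the countable set of thresholds, consisting of zero and the eigenvalues of the proper subsystems. It does not depend on the terms $V_i$ with $Y_i=\mathbb R^n$. This is the theorem of Froese and Herbst [14]; see also [15]. Its hypotheses hold because $V_i$ and $y\cdot\nabla V_i$ are relatively compact with respect to the Laplacian on $Y_i$. In particular, $V$ and $x\cdot\nabla V$ have relative bound zero with respect to $\Delta$, which excludes $\alpha=\infty$.

**(ii)** Under (c), $\phi$ is continuous, and $|\phi(x)|$ is at most a fixed constant times the $L^2$ norm of $\phi$ on the unit ball about $x$ [16]. Hence $|\phi(x)|\le C_ae^{-a|x|}$ for every real $a<\alpha(\phi)$.

**(iii)** Suppose that $\Delta u=qu$ in the real unit ball, where $q$ is holomorphic and bounded by $\Lambda$ in the complex unit ball. Then $u$ extends holomorphically to a concentric complex ball of radius $\beta$, where it is bounded by $C\sup|u|$. The constants $\beta$ and $C$ depend only on $n$ and $\Lambda$ [17].

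*Proof of Theorem 1:* Discard the terms with $c_k=0$. By (d) and (6), choose $h>0$ with $\alpha+20h<\alpha(\phi_k)$ for all $k\neq*$. By (ii),

$$|\phi_*(x)|\le Ce^{-(\alpha-h)|x|},\qquad|\phi_k(x)|\le Ce^{-(\alpha+20h)|x|}\quad(k\neq*).\tag7$$

Let $S$ be the union of the kernels of the $\pi_i$ that belong to Coulomb terms. For a large $R_0$, define

$$G=\Big\{x:\ |x|>R_0,\quad \mathrm{dist}(x,S)>e^{-4h|x|},\quad|\phi_*(x)|>e^{-(\alpha+h)|x|}\Big\}.$$

Fix $x\in G$ and put $\varrho=e^{-4h|x|}$. For a Coulomb term and complex $\zeta$ with $|\zeta|<\varrho/4$, the sum of the squares of the components of $\pi_i(x+\zeta)$ differs from $|\pi_ix|^2$ by at most $\frac9{16}|\pi_ix|^2$. Hence $V$ is holomorphic and $O(1/\varrho)$ on the complex ball of radius $\varrho/4$ about $x$.

Rescale this ball to unit size. The coefficient in the eigenvalue equation becomes $\varrho^2(V-E_k)/16$, which is bounded uniformly in $x$. By (iii), the $\phi_k$ extend to a complex ball of radius $\beta\varrho/4$. There they obey the bounds (7), with $|x|$ evaluated at the centre and a new constant independent of $x$. On the ball of half that radius, Cauchy's inequality gives

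$$|\nabla\phi_*|\le Ce^{-(\alpha-5h)|x|}.$$

Now take $r=e^{-7h|x|}$. On $|z-x|<r$, the function $\phi_*$ varies by at most $Ce^{-(\alpha+2h)|x|}$. For large $R_0$ it therefore satisfies $|\phi_*|\ge\frac12e^{-(\alpha+h)|x|}$ there. The hypotheses of Lemma 2 hold with

$$\delta=Ce^{-19h|x|},\qquad \delta/r^2=Ce^{-5h|x|}\le\delta_0.$$

So $x$ is regular with amplitude $Ce^{-12h|x|}$.

To prove (4), consider a shell $j\le|x|<j+1$. Its points with $|x|>R_0$ that lie outside $G$ are of two kinds.

- At points where $|\phi_*|\le e^{-(\alpha+h)|x|}$, (7) gives $|\Psi|^2\le Ce^{-2(\alpha+h)j}$.
- The points within $e^{-4hj}$ of $S$ fill a volume of at most $C(j+1)^ne^{-4hj}$, and at these points $|\Psi|^2\le Ce^{-2(\alpha-h)j}$.

Each kind contributes at most $C(j+1)^ne^{-2(\alpha+h)j}$ to the integral. Summing over $j\ge\lfloor R\rfloor$ gives (4).

Finally, (d) implies that $\Psi(\cdot,\theta)$ has decay rate exactly $\alpha$. The upper limit in (5) is therefore at most $-2\alpha$. If it were smaller, summation over shells would give $e^{a|x|}\Psi\in L^2$ for some $a>\alpha$, a contradiction. This proves (5), and the remaining assertions follow by comparing (4) with (5). Q.E.D.

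*Proof of Theorem 2:* Choose a compact set $Q$ inside the region of analyticity, with $\phi_0\neq0$ on $Q$ and $\int_Q\phi_0^2>1-\eta/2$. By (iii) and compactness, there is $r\in(0,1]$ such that, on all complex balls of radius $r$ centred in $Q$, the $\phi_k$ are holomorphic and uniformly bounded and $|\phi_0|$ is uniformly bounded below.

Lemma 2 applies with $\delta=O(\varepsilon)$. For small $\varepsilon$, every point of $Q$ is therefore regular with amplitude $O(\varepsilon)$. Also, $|\Psi|^2\to\phi_0^2$ in $L^1$ as $\varepsilon\to0$, uniformly in $\theta$. Hence $Q$ has probability greater than $1-\eta$. Q.E.D.

We can now compare the two kinds of mean. For a bounded observable $f(x)$ they are

$$f^*=\lim_{T\to\infty}\frac1T\int_0^Tf(X(t))\,dt,\qquad\bar f=\int f\,d\mu=\sum_kc_k^2\int f\phi_k^2\,dx.$$

The second is also the long-time mean of the quantum expectation value.

Let $f$ be the indicator of a bounded open region $D=D_1\times D_2$ that defines the joint presence of two particles in two detectors. Under Theorem 1 the $\phi_k$ are analytic off $S$ and vanish only on a null set, so $\bar P_{12}>0$. A trajectory starting in $G$ far enough from the origin never enters $D$. Thus

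$$P^*_{12}=0<\bar P_{12}$$

on a set of initial positions of positive Born probability. This holds wherever the detectors are placed.

Under Theorem 2 the difference is larger. If $\partial D$ has zero volume, then $P^*_{12}$ equals $0$ or $1$ with probability tending to one as $\varepsilon\to0$, while $\bar P_{12}\to\int_D\phi_0^2$.

Under either theorem, an ensemble concentrated near a regular point stays in a small invariant tube. It cannot relax to the Born distribution, even after coarse-graining.

These differences do not support the further claim in [1] that dBB and quantum theory are incompatible. Birkhoff's theorem gives $\int f^*d\mu=\bar f$, as noted in [3]. Independent trials with Born-distributed initial positions yield the Born frequencies by the law of large numbers. Repeated detections of one pair alter its wave function, so they do not sample the undisturbed trajectory that defines $f^*$ [18,19].

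We next examine how often the conditions hold.

## 3. Criteria for meeting the conditions

If $V$ is a single short-range well, then $\mathcal T=\{0\}$, and (6) gives $\alpha(\phi_k)=\sqrt{-E_k}$. Condition (d) is then automatic for distinct energies. In general, an arbitrarily weak perturbation secures (a), (b) and (d) together.

Let $H_0$ satisfy (c). Work in $L^2(\mathbb R^n)$ or, for identical spinless particles, in its symmetric or antisymmetric subspace. A *bound state* will mean an eigenfunction in this space whose energy lies below the bottom $\Sigma$ of the essential spectrum.

Let $q_1,q_2,\dots$ be dense in $\mathbb R^n$, and put $W_j(x)=b_je^{-(x-q_j)^2}$, summed over permutations if the particles are identical. Choose $b_j>0$ so that

$$\sum_j\ \sup_{|\mathrm{Im}\,z|<1}(1+|z|)^2|W_j(z)|$$

is finite and as small as desired. Define

$$H_\xi=H_0+\sum_j\xi_jW_j,$$

where the $\xi_j$ are independent and uniform on $(-1,1)$. Every $H_\xi$ satisfies (c), and neither $\Sigma$ nor $\mathcal T$ depends on $\xi$.

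**Theorem 3.** *For almost every $\xi$, every finite superposition of bound states of $H_\xi$, with arbitrary complex coefficients, can be written in the form (1) so that (a), (b) and (d) hold. Theorem 1 therefore applies to all of them, and none has ergodic dBB motion.*

If there are only finitely many bound states, this covers every state in their span.

The use of squared eigenfunctions to obtain non-resonant spectra is known from quantum control [20]. Generic decay rates were studied by Herbst [21]. In the proof below, the decay rates supply the linear independence of the squares.

*Proof:* Let $E_0(\xi)\le E_1(\xi)\le\cdots$ be the min–max values. They are continuous in the product topology, as are the projections onto isolated groups of eigenvalues. I use two observations.

First, the $W_j$ are total. Suppose that $u\in L^1$, symmetric if the particles are identical, has $\int W_ju=0$ for all $j$. Then its convolution with a Gaussian vanishes on a dense set, and so $u=0$. This applies to linear combinations of products of two eigenfunctions.

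Second, a Borel set of parameters is null if each of its points has a neighbourhood in which all its slices along some fixed finite set of coordinates are null. This follows from Fubini's theorem and the existence of a countable subcover.

*Step 1: the eigenvalues below $\Sigma$ are almost surely simple.* Fix $k$ and $s\ge2$. Consider the set where $E_k=\dots=E_{k+s-1}<\Sigma$ is an eigenvalue of multiplicity exactly $s$.

At a point of this set, take real orthonormal eigenfunctions $\phi,\phi'$ for that eigenvalue. They are analytic on the connected set $\mathbb R^n\setminus S$, so $\phi\phi'\not\equiv0$. By totality, $\int W_j\phi\phi'\neq0$ for some $j$. The compression of $W_j$ to the eigenspace is therefore not a multiple of the identity. By continuity, the same holds for its compression to the spectral subspace of these $s$ eigenvalues at nearby $\xi$.

As functions of $\xi_j$, the $s$ eigenvalues can be labelled analytically. Where they all coincide, their derivatives are the eigenvalues of this compression [22], and these are not all equal. The coincidence points are thus isolated on each slice, and the set is null. Take the union over $k$ and $s$.

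We may now choose the normalized eigenfunctions $\phi_k$ real, and

$$\frac{\partial E_k}{\partial\xi_j}=\int W_j\phi_k^2\,dx.\tag8$$

*Step 2: the decay rates are almost surely distinct.* For $k\neq l$ we have $\phi_k^2\not\equiv\phi_l^2$. Otherwise analyticity would give $\phi_k=\pm\phi_l$, contradicting orthogonality.

By (8) and totality, $E_k-E_l$ is locally strictly monotone in some $\xi_j$. It therefore almost surely avoids the countable set $\mathcal T-\mathcal T$. By (6), $\alpha(\phi_k)=\alpha(\phi_l)$ would force $E_k-E_l$ to belong to that set. This proves (d) for every finite superposition.

*Step 3: the frequencies are almost surely Diophantine.* Fix $p\ge1$. Consider a parameter at which $E_p<\Sigma$ and the conclusions of Steps 1 and 2 hold.

The functions $\phi_0^2,\dots,\phi_p^2$ are linearly independent. Indeed, in a nontrivial linear relation, let $\phi_k$ be the most slowly decaying function that occurs. Then $|\phi_k|$ is bounded by a constant times the sum of the moduli of the others. These all decay faster, which is impossible.

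By totality, the matrix (8), with rows $k=0,\dots,p$, has rank $p+1$. Select $p+1$ independent columns. Near the given parameter, and for fixed values of the other coordinates, the selected $\xi_j$ map to $(E_0,\dots,E_p)$ by a local diffeomorphism. The non-Diophantine vectors form a Lebesgue-null set. Hence $(E_1-E_0,\dots,E_p-E_0)$ is almost surely Diophantine whenever $E_p<\Sigma$.

Take the union of the exceptional sets over $p$. The resulting null set does not depend on the coefficients. Outside it, write any superposition as described after condition (d), allowing some coefficients to vanish. A single eigenstate is covered by taking $m=1$, $\omega=1$ and $\ell_0=0$. Q.E.D.

For oscillators the conditions can be checked without any perturbation.

**Theorem 4.** *Let $V=\frac14\sum_{i=1}^n\omega_i^2x_i^2$, with $\omega_i>0$ and $\omega$ Diophantine. Every finite real combination of the product Hermite eigenfunctions has an unbounded open set of regular points, and hence non-ergodic dBB motion.*

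*Proof:* The state has the form (1) with $m=n$, where $\ell_k$ lists the quantum numbers of $\phi_k$. Each $\phi_k$ is a common Gaussian times a product $P_k$ of one-variable polynomials, whose degrees are the components of $\ell_k$.

Choose a vector $s$ with positive, rationally independent components. On the complex unit ball about $(R^{s_1},\dots,R^{s_n})$, the ratio $|P_k|/R^{s\cdot\ell_k}$ tends uniformly to a positive constant as $R\to\infty$. The exponents $s\cdot\ell_k$ are distinct. Among the terms with $c_k\neq0$, the one with the largest exponent therefore dominates. Lemma 2 applies with $r=1$ and $\delta\to0$. Q.E.D.

The model of [7,8] is, in their units, a Gaussian times

$$1+axe^{-it}+b\sqrt c\,xye^{-i(1+c)t}$$

with real $a,b$. Their choice $c=\sqrt2/2$ makes $(1,c)$ Diophantine. Theorem 2 proves the existence of their inner ordered trajectories for small $a$ and $b$. For any $a$ and any $b\neq0$, the last term dominates once $|x|$ and $|y|$ are large, so Lemma 2 proves the existence of the outer ones.

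Let me end with the limits of these results. The region $G$ in Theorem 1 may have very small probability, and the motion outside it may well be chaotic. Theorem 3 is an almost-sure statement and does not verify (b) for any particular unperturbed atom. I have proved nothing for non-Diophantine frequencies, for infinite superpositions, or for current-carrying combinations within a degenerate level.
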